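\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\tJ}{{\tilde{\mathbf{J}}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\ft}{{\mathfrak{t}}}
\newcommand{\fu}{{\mathfrak{u}}}
\newcommand{\fC}{{\mathfrak{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cLR}{{\mathcal{LR}}}
\newcommand{\tP}{\ensuremath{\widetilde{\mathbf{P15}}}}
\newcommand{\tr}{{\operatorname{tr}}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\trace}{trace}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
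\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lattices of leading terms and cellular bases]{Lattices of leading
terms and cellular bases of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geck constructed a cellular basis for the Iwahori--Hecke algebra of a finite
Coxeter group with positive, possibly unequal, parameters, under a single
hypothesis \tP. The construction needs representations with integral leading
matrix coefficients. He obtained these type by type, using the known cases
of Lusztig's conjectures and Gram determinants in type $B_n$. We give a short
proof of his theorem in its full generality, in which integrality comes from
clearing one denominator. The proof uses no geometry, no computer calculation
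with cells, and no combinatorics of tableaux.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $\bH$ be the generic Iwahori--Hecke algebra of a finite Coxeter group $W$.
In \cite{Ge07}, Geck proved that $\bH$ is cellular in the sense of Graham and
Lehrer \cite{GrLe} if $W$ is a Weyl group, the bad primes are invertible, and
Lusztig's conjectures \textbf{P1}--\textbf{P15} in \cite[14.2]{Lu03} hold. In
\cite[Theorem~5.5]{Ge09}, he extended this to every finite $W$, refined the
partial order, and replaced the fifteen conjectures by one identity \tP. The
basis elements are combinations of the Kazhdan--Lusztig basis elements, with
coefficients formed from the leading matrix coefficients of ``balanced''
representations and from invariant bilinear forms. The theory is presented in
book form by Geck and Jacon \cite{GeJa}, and is developed further in Hahn's
thesis \cite{Hahn}.

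The hard step in \cite{Ge09} is to show that these coefficients can be chosen
to be integral \cite[Prop.~4.10]{Ge09}. For Weyl groups with equal parameters,
and in types $F_4$, $H_3$ and $H_4$, this is deduced from
\textbf{P1}--\textbf{P15}. It therefore rests on the geometric interpretation
of the Kazhdan--Lusztig basis and on computer calculations; see
\cite{Lu03}, \cite{Fokko}, \cite{Ge11}. In type $B_n$, it is deduced from the
Specht modules and Gram determinants of Dipper, James and Murphy \cite{DJM95},
\cite{DJM97}.

Our purpose is to prove Geck's theorem without any of this. The idea is to
apply $\bH$ to one vector in a balanced representation, and to take the
constant terms of those resulting vectors which have no pole. These constant
terms form a module for the leading matrices. Their denominators are bounded,
because $\bH$ has finite rank and the lowest coefficient of a product is the
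product of the lowest coefficients. So we have a stable lattice
(Lemma~\ref{lattice}). This is a variant of the classical construction of
stable lattices, as in \cite[7.3.7]{GePf}, but we are not aware of an earlier
use of it for leading coefficients. One explicit $2\times 2$ calculation is
left, for dihedral groups, whose ring of coefficients need not be a principal
ideal domain.

The remaining ideas are due to Geck and Lusztig and are credited where they
occur. We prove all the statements of \cite{Ge07}, \cite{Ge09} and \cite{Ge11}
that we need. This takes little space, because we define Geck's ring $\tJ$ as
a product of matrix algebras. Associativity, the identity element and the
irreducible representations then need no discussion, and the cellular basis
becomes a basis of matrix units, up to an invertible factor. We quote only the
standard facts in \S\ref{sub21} and \S\ref{sub23}, which belong to the setting
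of the theorem, the list of finite Coxeter graphs, and the representations in
dihedral type.

Section~\ref{sec2} introduces balanced representations, and Section~\ref{sec3}
the ring $\tJ$. Integrality is proved in Section~\ref{sec4}, and Geck's
theorem in Section~\ref{sec5}; see Theorem~\ref{main}.

We use the notation of \cite{Ge09}. Thus $(W,S)$ is a finite Coxeter system
with length function $l$, and $m_{st}$ is the order of $st$ for $s,t\in S$.
We fix a totally ordered abelian group $\Gamma$ and elements $L(s)>0$ of
$\Gamma$ ($s\in S$) which agree on conjugate generators. Put
\[ \Z_W=\Z[\,2\cos(2\pi/m_{st})\mid s,t\in S\,]\subseteq\R.\]
Let $R$ be a ring with $\Z_W\subseteq R\subseteq\C$, and let $A=R[\Gamma]$ be
the group ring, with basis $\{\varepsilon^g\mid g\in\Gamma\}$. The fields of
fractions of $R$ and $A$ are denoted by $F$ and $K$. With
$v_s=\varepsilon^{L(s)}$, the algebra $\bH$ has an $A$-basis
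$\{T_w\mid w\in W\}$ such that
\begin{equation} \label{mult}
T_wT_s=\begin{cases} T_{ws} & \text{if $l(ws)>l(w)$},\\
T_{ws}+(v_s-v_s^{-1})T_w & \text{if $l(ws)<l(w)$}.\end{cases}
\end{equation}
It has an $A$-linear anti-involution $*$ given by $T_w^*=T_{w^{-1}}$. We write
$\bH_K=K\otimes_A\bH$. The transpose of a matrix $X$ is $X^\tr$, and the
matrix units are $E_{ij}$.

\section{Balanced representations and the Kazhdan--Lusztig basis} \label{sec2}

Every $0\neq x\in K$ has the form $r\varepsilon^g(1+p)/(1+q)$, where
$r\in F^\times$, $g\in\Gamma$, and $p,q\in F[\Gamma]$ involve only positive
exponents. Setting $\nu(x)=g$ defines a valuation of $K$. Let $\cO$ be its
valuation ring and $\fp$ the maximal ideal. The residue map
$\ct\colon\cO\to F$ is called the \emph{constant term}; we apply it entrywise
to vectors and matrices. Note that $\ct(A\cap\cO)=R$.

\subsection{Schur elements} \label{sub21}
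The algebra $\bH_K$ is split semisimple \cite[9.3.5]{GePf}. Let $\Lambda$
index its simple modules and let $d_\lambda$ be their dimensions, so that
$\sum_\lambda d_\lambda^2=|W|$. If $\rho^\lambda\colon\bH_K\to
M_{d_\lambda}(K)$ are corresponding matrix representations, then we have the
Schur relations \cite[Cor.~7.2.2]{GePf}
\begin{equation} \label{schur}
\sum_{w\in W}\rho^\lambda_{ij}(T_{w^{-1}})\,\rho^\mu_{kl}(T_w)=
\delta_{\lambda\mu}\delta_{il}\delta_{jk}\,\bc_\lambda .
\end{equation}
The Schur element $\bc_\lambda$ lies in
$\varepsilon^{-2\ba_\lambda}(f_\lambda+\fp)$ for some $\ba_\lambda\in\Gamma$
and some real number $f_\lambda>0$; see \cite[3.3]{Ge02}. All this applies to
$R=\Z_W$, and the general case arises from that one by extension of scalars.

\subsection{Leading matrices} \label{sub22}
Following \cite[Def.~2.2]{Ge09}, we call $\rho^\lambda$ \emph{balanced} if
$\varepsilon^{\ba_\lambda}\rho^\lambda(T_w)\in M_{d_\lambda}(\cO)$ for all
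$w\in W$. Its \emph{leading matrices} are then
\[ c_{w,\lambda}=\bigl(c_{w,\lambda}^{ij}\bigr)=
\ct\bigl((-1)^{l(w)}\varepsilon^{\ba_\lambda}\rho^\lambda(T_w)\bigr)
\in M_{d_\lambda}(F).\]
When $\lambda$ is fixed, we drop it and write $\rho,d,\ba,\bc,f,c_w$.

A \emph{positive form} for $\rho$ is a symmetric matrix $\Omega\in M_d(\cO)$
such that $\ct(\Omega)$ is real and positive-definite, and
$\Omega\rho(h^*)=\rho(h)^\tr\Omega$ for all $h\in\bH$. The last condition
holds as soon as $\Omega\rho(T_s)$ is symmetric for all $s\in S$. The next
lemma and the idea of its proof are Geck's; see \cite[\S4]{Ge02} and
\cite[Props.~2.3 and~4.3]{Ge09}.

\begin{lem} \label{balanced}
Let $R=\Z_W$ and $\lambda\in\Lambda$.
\begin{itemize}
\item[(a)] The representation $\rho$ can be chosen to have a positive form.
\item[(b)] If $\rho$ has a positive form $\Omega$, then $\rho$ is balanced,
and $B=\ct(\Omega)$ satisfies
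\begin{equation} \label{inv}
B\,c_{w^{-1}}=c_w^\tr\,B\qquad\text{for all $w\in W$}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Let $Q\in M_d(\cO)$ be symmetric with positive-definite constant term. Take
finitely many vectors $x_i\in K^d$, not all zero, and let $g$ be the least
valuation of their coordinates. Dividing them by $\varepsilon^g$ and taking
constant terms, we see that
\begin{equation} \label{pos}
\sum_i x_i^\tr Qx_i\in\varepsilon^{2g}(b+\fp)\qquad\text{for some $b>0$ in $F$}.
\end{equation}

(a) Start with any $\rho$, and put
$\langle x,y\rangle=\sum_w(\rho(T_w)x)^\tr\rho(T_w)y$ for $x,y\in K^d$. By
\eqref{mult}, right multiplication by $T_s$ has a symmetric matrix in the basis
$\{T_w\}$. Hence $\langle\rho(T_s)x,y\rangle=\langle x,\rho(T_s)y\rangle$.
Choose an orthogonal basis $\{e_i\}$. By \eqref{pos} with $Q=I$, we can
multiply each $e_i$ by a power of $\varepsilon$ so that
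$\langle e_i,e_i\rangle\in b_i+\fp$ with $b_i>0$. The Gram matrix is then a
positive form for the representation written in this basis.

(b) By \eqref{schur}, we have
\[ \sum_{w}\rho(T_w)^\tr\,\Omega\,\rho(T_w)=
\Omega\sum_w\rho(T_{w^{-1}})\rho(T_w)=d\,\bc\,\Omega.\]
Each diagonal entry on the right has valuation $-2\ba$. Apply \eqref{pos} to
the $j$-th columns of the matrices $\rho(T_w)$: the least valuation of their
entries is $-\ba$, for every $j$. So $\rho$ is balanced. Now multiply
$\Omega\rho(T_{w^{-1}})=\rho(T_w)^\tr\Omega$ by $(-1)^{l(w)}\varepsilon^{\ba}$
and take constant terms to get \eqref{inv}.
\end{proof}

By extension of scalars, balanced representations exist for every $R$.

\subsection{The Kazhdan--Lusztig basis} \label{sub23}
Let $\{\bC_w\mid w\in W\}$ be the Kazhdan--Lusztig basis of $\bH$, normalised
as in \cite[\S2.3]{Ge09}, and write $\bC_x\bC_y=\sum_z h_{x,y,z}\bC_z$. Let
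$\leq_{\cLR}$ be the two-sided preorder. Its equivalence relation is
$\sim_{\cLR}$, and the classes are the two-sided cells, which are partially
ordered by $\leq_{\cLR}$. We need only the following elementary properties;
see \cite{KaLu}, \cite{Lu83} and \cite[Chaps.~5 and~8]{Lu03}.
\begin{itemize}
\item[(K1)] The transition matrix between the bases $\{\bC_w\}$ and
$\{(-1)^{l(w)}T_w\}$ has entries in $\cO$ and is congruent to the identity
modulo $\fp$.
\item[(K2)] $\bC_w^*=\bC_{w^{-1}}$ for all $w\in W$.
\item[(K3)] For each $x\in W$, the elements $\bC_w$ with $w\leq_{\cLR}x$ span
a two-sided ideal.
\end{itemize}
By (K1), a balanced representation satisfies
$c_{w,\lambda}=\ct(\varepsilon^{\ba_\lambda}\rho^\lambda(\bC_w))$.

\section{The ring $\tJ$ as a product of matrix algebras} \label{sec3}

Choose a balanced representation $\rho^\lambda$ for each $\lambda\in\Lambda$.
Multiplying \eqref{schur} by $\varepsilon^{\ba_\lambda+\ba_\mu}$ and taking
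constant terms gives, for the matrix units $X$ and hence for all
$X\in M_{d_\lambda}(F)$,
\begin{equation} \label{fourier}
\sum_{w\in W}\trace(X\,c_{w^{-1},\lambda})\,c_{w,\mu}=
\begin{cases} f_\lambda X & \text{if $\mu=\lambda$},\\
0&\text{otherwise}.\end{cases}
\end{equation}
In particular, the matrices $c_{w,\lambda}$ span $M_{d_\lambda}(F)$. We define
\[ \tJ=\prod_{\lambda\in\Lambda}M_{d_\lambda}(F),\qquad
t_w=(c_{w,\lambda})_{\lambda\in\Lambda}\in\tJ\quad(w\in W).\]
By \eqref{fourier}, the elements $t_w$ span $\tJ$. Since $\dim\tJ=|W|$, they
form a basis. Applying \eqref{fourier} to the components of $t_xt_y$, we find
that
\[ t_xt_y=\sum_{z\in W}\tilde\gamma_{x,y,z^{-1}}\,t_z,\qquad\text{where}\quad
\tilde\gamma_{x,y,z}=\sum_{\lambda\in\Lambda}f_\lambda^{-1}
\trace(c_{x,\lambda}c_{y,\lambda}c_{z,\lambda}).\]
So $\tJ$ is the ring of \cite[Def.~3.1]{Ge09}. We also put
$\cS_\lambda=\{w\in W\mid c_{w,\lambda}\neq0\}$, which is a non-empty set.

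\begin{lem} \label{indep}
The numbers $\tilde\gamma_{x,y,z}$ and the sets $\cS_\lambda$ are independent
of the choice of balanced representations. Moreover,
$\cS_\lambda^{-1}=\cS_\lambda$.
\end{lem}

\begin{proof}
The trace of $c_{w_1,\lambda}\cdots c_{w_n,\lambda}$ is the constant term of
$\varepsilon^{n\ba_\lambda}\trace\rho^\lambda(\bC_{w_1}\cdots\bC_{w_n})$, so it
depends only on the character of $\rho^\lambda$. This settles the case of
$\tilde\gamma_{x,y,z}$. It also settles that of $\cS_\lambda$, because
$w\in\cS_\lambda$ if and only if $\trace(c_{w,\lambda}c_{y,\lambda})\neq0$ for
some $y$. For the last assertion, choose $\rho^\lambda$ as in
Lemma~\ref{balanced} and use \eqref{inv}.
\end{proof}

The following fact is due to Geck \cite[\S3]{Ge11}. We give a direct proof.

\begin{lem} \label{cell}
Each $\cS_\lambda$ is contained in a single two-sided cell $\fC_\lambda$.
\end{lem}

\begin{proof}
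Let $x,y\in\cS_\lambda$, and let $I$ be the ideal of $\bH_K$ spanned by the
$\bC_w$ with $w\leq_{\cLR}x$. Since $\rho^\lambda(\bC_x)\neq0$, the ideal $I$
contains the simple component of $\bH_K$ belonging to $\lambda$. By
\eqref{schur}, this component contains the elements
\[ \sum_{w\in W}\varepsilon^{\ba_\lambda}\rho^\lambda_{ij}(T_{w^{-1}})\,T_w
\qquad(1\leq i,j\leq d_\lambda).\]
By (K1), the coefficient of $\bC_y$ in such an element has constant term
$c^{ij}_{y^{-1},\lambda}$. This is non-zero for some $i,j$, since
$y^{-1}\in\cS_\lambda$. Hence $y\leq_{\cLR}x$, and by symmetry
$x\sim_{\cLR}y$.
\end{proof}

The \emph{$L$-blocks} of \cite[Remark~3.10]{Ge09} are the classes of the
smallest equivalence relation on $W$ for which each $\cS_\mu$ lies in one
class. Let $\cF_\lambda$ be the $L$-block containing $\cS_\lambda$. By
Lemma~\ref{cell}, we have
$\cS_\lambda\subseteq\cF_\lambda\subseteq\fC_\lambda$.

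\section{Integrality of leading matrices} \label{sec4}

The next lemma is the main point of this paper.

\begin{lem} \label{lattice}
Let $R=\Z_W$, and let $\rho=\rho^\lambda$ be balanced. Then there is a finitely
generated $\Z_W$-submodule $N\subseteq F^d$ which spans $F^d$ and is stable
under all the matrices $c_w$.
\end{lem}

\begin{proof}
Take $0\neq e\in F^d$, and put
\[ V=\rho(\bH)e\subseteq K^d,\qquad N=\ct(V\cap\cO^d)\subseteq F^d.\]
Then $N$ is a $\Z_W$-module. The matrix $\varepsilon^{\ba}\rho(T_w)$ preserves
both $V$ and $\cO^d$, so $c_w$ preserves $N$. Since $e\in N$ and the $c_w$ span
$M_d(F)$, the module $N$ spans $F^d$.

As an $A$-module, $V$ is generated by the finitely many vectors $\rho(T_w)e$.
So $DV\subseteq A^d$ for some $0\neq D\in A$. Multiplying $D$ by a power of
$\varepsilon$, we may assume that $\nu(D)=0$. For $x\in V\cap\cO^d$, we then
have
\[ \ct(D)\ct(x)=\ct(Dx)\in\Z_W^d.\]
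Thus $N\subseteq\ct(D)^{-1}\Z_W^d$. Since $\Z_W$ is noetherian, $N$ is finitely
generated.
\end{proof}

\begin{defn} \label{pair}
An \emph{integral pair} for $\lambda$ consists of a balanced representation
$\rho^\lambda$ whose leading matrices have entries in $\Z_W$, together with a
symmetric positive-definite matrix
$B^\lambda=(\beta^\lambda_{ij})\in M_{d_\lambda}(\Z_W)$ satisfying \eqref{inv}.
As in \cite[Def.~4.8]{Ge09}, the ring $R$ is \emph{$L$-good} if
$f_\lambda\in R^\times$ for all $\lambda\in\Lambda$.
\end{defn}

\begin{prop}[Cf.\ {\cite[Prop.~4.10]{Ge09}}] \label{integral}
For every $\lambda\in\Lambda$, there is an integral pair with
$f_\lambda(B^\lambda)^{-1}\in M_{d_\lambda}(\Z_W)$. In particular,
$\det(B^\lambda)\in R^\times$ if $R$ is $L$-good.
\end{prop}

\begin{proof}
It suffices to treat $R=\Z_W$. As in \cite[Prop.~2.6]{Ge07}, we look for an
integral pair in which $B$ is \emph{primitive}, that is, the entries of $B$
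generate the unit ideal of $\Z_W$. This will be enough. Indeed, for
$X=B^{-1}E_{ij}B$, equation \eqref{inv} gives
$\trace(Xc_{w^{-1}})=\trace(E_{ij}c_w^\tr)=c_w^{ij}$. Hence, by
\eqref{fourier},
\[ f\,B^{-1}E_{ij}B=\sum_{w\in W}c_w^{ij}\,c_w\in M_d(\Z_W).\]
So all the products $f(B^{-1})_{ki}\,\beta_{jl}$ lie in $\Z_W$. If $B$ is
primitive, it follows that $fB^{-1}\in M_d(\Z_W)$.

Suppose first that $\Z_W$ is a principal ideal domain. Choose $\rho$ with a
positive form $\Omega$, by Lemma~\ref{balanced}. The module $N$ of
Lemma~\ref{lattice} is free of rank $d$. Let $P\in\mathrm{GL}_d(F)$ be a matrix
whose columns form a basis of $N$. Then $P^{-1}\rho P$ has the positive form
$P^\tr\Omega P$, and its leading matrices $P^{-1}c_wP$ have entries in $\Z_W$.
We obtain a primitive $B$ by dividing $\ct(P^\tr\Omega P)$ by a positive
generator of the fractional ideal that its entries generate.

This covers every irreducible $W$ of rank different from $2$. For such a group,
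all $m_{st}$ are at most $5$ by the list of finite Coxeter graphs, so $\Z_W$ is
$\Z$ or $\Z[(1+\sqrt5)/2]$.

Next, let $S=\{s_1,s_2\}$ with $L(s_1)\geq L(s_2)$, and put $m=m_{s_1s_2}$,
$v_i=v_{s_i}$ and $q=v_1/v_2$. If $d=1$, then
$\rho(T_{s_i})\in\{v_i,-v_i^{-1}\}$ and we take $\Omega=(1)$. Otherwise, by
\cite[Theorem~8.3.1]{GePf}, we can take
\[ \rho(T_{s_1})=\begin{pmatrix}-v_1^{-1}&0\\ q^{-1}\eta&v_1\end{pmatrix},
\qquad
\rho(T_{s_2})=\begin{pmatrix}v_2&1\\0&-v_2^{-1}\end{pmatrix},\]
where $\eta=1+\kappa q+q^2$ and $\kappa=2\cos(2\pi k/m)\in\Z_W$ for an integer
$k$ with $0<k<m/2$. As in \cite[Example~4.5]{Ge09}, we write down a form:
\[ \Omega=\begin{pmatrix}\eta(1+v_2^2)&\eta v_2\\ \eta v_2&1+v_1^2
\end{pmatrix}.\]
Both off-diagonal entries of $\Omega\rho(T_{s_i})$ equal $\eta v_2v_i$.
Moreover, $\ct(\Omega)=\operatorname{diag}(\ct(\eta),1)$, and $\ct(\eta)$ is
$1$ or $2+\kappa>0$. So, for $d=1$ and for $d=2$, the matrix $\Omega$ is a
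positive form and $B=\ct(\Omega)$ is primitive. By Lemma~\ref{balanced}(b),
$\rho$ is balanced and \eqref{inv} holds. The leading matrices have entries in
$\Z_W$ because $\rho(\bH)\subseteq M_d(A)$.

Finally, let $(W,S)$ be a direct product of two smaller Coxeter systems. Then
$\bH$ is the tensor product of their Hecke algebras, and each irreducible
representation of $\bH_K$ is a tensor product $\rho_1\otimes\rho_2$. By
\eqref{schur}, the Schur elements multiply, so the $\ba$-invariants add. Thus
if $(\rho_1,B_1)$ and $(\rho_2,B_2)$ are integral pairs, then
$\rho_1\otimes\rho_2$ is balanced with leading matrices
$c_{w_1}\otimes c_{w_2}$, and $(\rho_1\otimes\rho_2,B_1\otimes B_2)$ is an
integral pair. If $B_1$ and $B_2$ are primitive, then so is $B_1\otimes B_2$.
Induction on $|S|$ completes the proof.
\end{proof}

\section{The cellular basis} \label{sec5}

Geck's hypothesis is the following. By Lemma~\ref{indep}, it does not depend
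on the choice of balanced representations.

\medskip
\noindent\tP. \emph{For all $x,x',y,w\in W$ with $w\sim_{\cLR}y$, we have}
\[ \sum_{u\in W}\tilde\gamma_{w,x',u^{-1}}\,h_{x,u,y}=
\sum_{u\in W}h_{x,w,u}\,\tilde\gamma_{u,x',y^{-1}}.\]

\medskip
Let $M(\lambda)=\{1,\ldots,d_\lambda\}$. We write $\mu\lhd\lambda$ if the cell
$\fC_\mu$ lies strictly below $\fC_\lambda$ for $\leq_{\cLR}$. Since
$\cF_\lambda\subseteq\fC_\lambda$, this is the partial order on $\Lambda$ used
in \cite{Ge09}. Given elements $C^\lambda_{\fs,\ft}\in\bH$, for
$\lambda\in\Lambda$ and $\fs,\ft\in M(\lambda)$, let $\bH(\lhd\lambda)$ be the
$A$-span of those with upper index $\mu\lhd\lambda$. The quadruple
$(\Lambda,M,C,*)$ is a \emph{cell datum} \cite[Def.~1.1]{GrLe} if the following
conditions hold.
\begin{itemize}
\item[(C1)] The family $(C^\lambda_{\fs,\ft})$ is an $A$-basis of $\bH$.
\item[(C2)] $(C^\lambda_{\fs,\ft})^*=C^\lambda_{\ft,\fs}$.
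\item[(C3)] For $h\in\bH$ and $\lambda\in\Lambda$, there is a matrix
$r_h\in M_{d_\lambda}(A)$ such that, for all $\fs,\ft$,
\[ h\,C^\lambda_{\fs,\ft}\equiv\sum_{\fs'\in M(\lambda)}r_h(\fs',\fs)\,
C^\lambda_{\fs',\ft}\mod\bH(\lhd\lambda).\]
\end{itemize}

\begin{thm}[Geck {\cite[Theorem~5.5]{Ge09}}] \label{main}
Suppose that $R$ is $L$-good and that \tP\ holds. For each $\lambda\in\Lambda$,
let $(\rho^\lambda,B^\lambda)$ be any integral pair with
$\det(B^\lambda)\in R^\times$; such pairs exist by
Proposition~\ref{integral}. Put
\[ C^\lambda_{\fs,\ft}=\sum_{w\in W}\sum_{\fu\in M(\lambda)}
\beta^\lambda_{\ft\fu}\,c^{\fu\fs}_{w^{-1},\lambda}\,\bC_w
\qquad(\fs,\ft\in M(\lambda)).\]
Then $C^\lambda_{\fs,\ft}$ lies in the $\Z_W$-span of
$\{\bC_w\mid w\in\cF_\lambda\}$, and $(\Lambda,M,C,*)$ is a cell datum for
$\bH$.
\end{thm}

\begin{proof}
By \eqref{inv} and the symmetry of $B^\lambda$, the coefficient of $\bC_w$ in
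$C^\lambda_{\fs,\ft}$ is
\[ (B^\lambda c_{w^{-1},\lambda})_{\ft\fs}=(B^\lambda c_{w,\lambda})_{\fs\ft}.\]
It lies in $\Z_W$, and it vanishes unless $w\in\cS_\lambda\subseteq\cF_\lambda$.
Together with (K2), the displayed equality also gives (C2).

Put $\tJ_A=\prod_\lambda M_{d_\lambda}(A)$, and regard each factor as an ideal.
Let $\theta\colon\bH\to\tJ_A$ be the $A$-linear map with $\theta(\bC_w)=t_w$.
The above coefficient equals $\trace(E_{\fs\ft}B^\lambda c_{w^{-1},\lambda})$,
so \eqref{fourier} yields
\begin{equation} \label{units}
\theta(C^\lambda_{\fs,\ft})=f_\lambda\,E_{\fs\ft}B^\lambda\in M_{d_\lambda}(A).
\end{equation}
Since $f_\lambda B^\lambda\in\mathrm{GL}_{d_\lambda}(R)$, these elements form an
$A$-basis of $\tJ_A$. So $\theta$ is a surjection between free $A$-modules of
rank $|W|$. Hence it is bijective, and (C1) follows.

For a two-sided cell $\fC$, let $\tJ_\fC$ be the $A$-span of
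$\{t_w\mid w\in\fC\}$. Then
\begin{equation} \label{blocks}
\tJ_\fC=\prod_{\lambda\,:\,\fC_\lambda=\fC}M_{d_\lambda}(A).
\end{equation}
Indeed, Lemma~\ref{cell} gives the inclusion $\subseteq$, and each side yields
a direct sum decomposition of $\tJ_A$ as $\fC$ varies. So the projection
$\pi_\fC\colon\tJ_A\to\tJ_\fC$ is multiplication by a central idempotent.

Use $\theta$ to transport the left action of $\bH$ on itself to $\tJ_A$, so
that $\bC_x.t_y=\sum_zh_{x,y,z}t_z$. The two sides of \tP\ are the coefficients
of $t_y$ in $\bC_x.(t_wt_{x'})$ and in $(\bC_x.t_w)t_{x'}$. Thus \tP\ says
exactly that, for every two-sided cell $\fC$,
\begin{equation} \label{bimod}
\pi_\fC\bigl(h.(XY)\bigr)=\pi_\fC(h.X)\,Y\qquad
(h\in\bH,\ X\in\tJ_\fC,\ Y\in\tJ_A).
\end{equation}
Now fix $h$ and $\lambda$, and let $\fC=\fC_\lambda$. Let $1_\lambda$ be the
identity matrix of $M_{d_\lambda}(A)$, and let $r_h$ be the $\lambda$-component
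of $h.1_\lambda$. Taking $X=1_\lambda$ in \eqref{bimod}, we get
\begin{equation} \label{action}
\pi_\fC(h.Y)=r_hY\qquad\text{for all $Y\in M_{d_\lambda}(A)$}.
\end{equation}
By (K3), the difference $h.Y-\pi_\fC(h.Y)$ lies in the sum of the $\tJ_{\fC'}$
with $\fC'$ strictly below $\fC$. By \eqref{units} and \eqref{blocks}, this sum
is $\theta(\bH(\lhd\lambda))$. Finally, take
$Y=f_\lambda E_{\fs\ft}B^\lambda$. Since
$r_hE_{\fs\ft}=\sum_{\fs'}r_h(\fs',\fs)E_{\fs'\ft}$, we obtain (C3).
\end{proof}

The interpretation of \tP\ as the bimodule property \eqref{bimod} comes from
the proof of \cite[Theorem~5.2]{Ge09}, which builds on Lusztig \cite{Lu81}.

\begin{rem} \label{converse}
The hypothesis \tP\ was used only for (C3), and it is also necessary for (C3).
Indeed, by \eqref{units}, condition (C3) implies \eqref{action} for every
$\lambda$. This gives \eqref{bimod} for $X\in M_{d_\lambda}(A)$ with
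$\fC_\lambda=\fC$, and so for all $X\in\tJ_\fC$.
\end{rem}

\begin{rem} \label{scope}
Like Geck's, our statement takes \tP\ as a hypothesis, and we do not prove any
new case of it. It follows from \textbf{P1}--\textbf{P15}
\cite[Remark~5.1]{Ge09}. The known cases of those conjectures are therefore
still used when Theorem~\ref{main} is applied to obtain a cell datum for
arbitrary parameters, as in \cite[Cor.~5.6]{Ge09}. They are no longer used in
the proof of the theorem itself.
\end{rem}

\end{document}
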